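\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{mathptmx}

\title[On a characterisation of complete intersections]
{On a characterisation of complete intersections \\ by inversion of adjunction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\bA}{{\mathbb A}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cI}{{\mathcal I}}
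\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fm}{{\mathfrak m}}

\newcommand{\mld}{\mathrm{mld}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\git}{/\!\!/}

\begin{document}
\begin{abstract}
Kawakita asked for a boundary on a smooth ambient space, lying between the ideal of a subvariety of codimension $c$ and its $c$-th power, which reproduces the singularities of the subvariety. For a terminal singularity we prove that such a boundary exists if and only if it is a complete intersection.
\end{abstract}

\maketitle

\section{Introduction}
This paper determines which terminal singularities can be compared exactly with a smooth ambient space in the way proposed by Kawakita in the introduction of \cite{K08}. They turn out to be the local complete intersections (l.c.i.), and a single log canonical threshold tells them from the rest. The conventions in the statement are explained in Section \ref{sec:exact}.

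\begin{theorem}\label{thm:main}
Let $A$ be a smooth variety, $X \subset A$ a terminal subvariety of positive dimension and codimension $c$ with ideal sheaf $\cI_X$, and $x$ a closed point of $X$. The following are equivalent on the germ at $x$.
\begin{enumerate}
\item\label{itm:lci}
$X$ is l.c.i.
\item\label{itm:exact}
There exists a $\bQ$-ideal sheaf $\fa$ with $\cI_X^c \subset \fa \subset \cI_X$ such that
\begin{align*}
\mld_Z(X,\fb\cO_X)=\mld_Z(A,\fa\fb)
\end{align*}
for all closed $Z \subsetneq X$ and all $\bQ$-ideal sheaves $\fb$ on $A$ with $\fb\cO_X \neq 0$.
\item\label{itm:sharp}
There exists a log canonical pair $(A,\fa)$ with $\mult_X\fa=c$ on which the maximal ideal of $x$ has the same log canonical threshold as on $X$.
\end{enumerate}
\end{theorem}

The interest in such a comparison comes from Shokurov's reduction \cite{S04} of the termination of flips to the lower semi-continuity and the ascending chain condition for minimal log discrepancies. Ein, Musta\c{t}\v{a} and Yasuda \cite{EM04}, \cite{EMY03} obtained the semi-continuity on an l.c.i.\ variety by transferring the question to $A$, that is, by the implication from (\ref{itm:lci}) to (\ref{itm:exact}). Nakamura and Shibata \cite{NS22} extended their method to ambient spaces with quotient singularities. Proofs of the semi-continuity in general have recently been announced by Landi \cite{La26} and by Liu \cite{Li26}, and it implies precise inversion of adjunction for dlt pairs by Gongyo, Nakamura and Shibata \cite{GNS26}.

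For an arbitrary normal $\bQ$-Gorenstein $X$, Kawakita \cite{K08} and Ein and Musta\c{t}\v{a} \cite{EM09} showed that $(A,\cI_X^c)$ corresponds to a pair $(X,\cD_X)$, where $\cD_X$ vanishes along the non-l.c.i.\ locus. Kawakita posed the problem of removing this defect, or at least reducing it, by moving the boundary from $\cI_X^c$ towards $\cI_X$. There are grounds for hope. In positive characteristic, Schwede \cite{Sc09} constructs locally a divisor on $A$ with trivial $F$-different along $X$ whenever the index of $X$ is prime to the characteristic. In characteristic zero the defect can be removed from a log canonical singularity which is not l.c.i., as we see in Example \ref{exl:quintic}. Theorem \ref{thm:main} shows that this never happens for a terminal singularity. By Remark \ref{rmk:gap} the defect cannot be made arbitrarily small either.

On the way we obtain an obstruction which is valid for boundaries of any multiplicity. It concerns the case of equality in Kawamata's subadjunction \cite{Km98}.

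\begin{theorem}\label{thm:cover}
Let $x \in X \subset A$ be as above. Suppose that $X$ is a log canonical centre of a log canonical pair $(A,\fa)$ on which the maximal ideal of $x$ has the same log canonical threshold as on $X$. Then every finite cover of $X$ by a normal variety which is \'etale in codimension one is \'etale over $x$. In particular $X$ is Gorenstein at $x$.
\end{theorem}

Gorenstein terminal threefold singularities are hypersurface singularities \cite{R83}. Hence in dimension three Theorem \ref{thm:main} holds with no restriction on $\fa$ in (\ref{itm:exact}).

The proof degenerates $A$ to a cone $C$ over $X$ along a log canonical place, as is done for Koll\'ar components in \cite{LX20}. By the canonical bundle formula, one equality of thresholds forces $C$ to be terminal over the singular locus of $X$. Then covers of $C$ deform back to $A$, where they split. This is a Lefschetz argument after Grothendieck \cite{G68} and Schlessinger \cite{Sl71}, and it gives Theorem \ref{thm:cover}. For Theorem \ref{thm:main} we regard the leading form of the boundary as a family of Calabi--Yau pairs. Luna's slice theorem reduces the structure group of the normal bundle to a torus, and a second Lefschetz argument trivialises the resulting line bundles.

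Our theorems mark the limit of the comparison with a smooth ambient space. They do not prove the ascending chain condition or the termination of flips. We also leave open whether Theorem \ref{thm:main} holds for klt singularities, and whether $X$ in Theorem \ref{thm:cover} is l.c.i.\ in dimension at least four.

Section \ref{sec:exact} contains the easy implications and two examples. In Section \ref{sec:forms} we review log discrepancies of volume forms and apply them to invariant theory. Theorem \ref{thm:cover} is proved in Section \ref{sec:degeneration}, and Theorem \ref{thm:main} in Section \ref{sec:normal}. The ground field is $\bC$.

\section{Exact and sharp boundaries}\label{sec:exact}
We use $\bQ$-ideal sheaves and minimal log discrepancies as in \cite[Section 2]{K08}. For $\bQ$-ideal sheaves on $A$, the inclusion $\fa \subset \fa'$ means that $\mult_P\fa \ge \mult_P\fa'$ for every divisor $P$ over $A$. We abbreviate log canonical to lc. Throughout, $X$ is a normal $\bQ$-Gorenstein closed subvariety of dimension $d \ge 1$ and codimension $c \ge 1$ of a smooth variety $A$. We write $U$ for the smooth locus of $X$, $\fm$ for the maximal ideal sheaf of a closed point $x \in X$ on $A$, and $\tau$ for the lc threshold of $\fm\cO_X$ on $X$.

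\begin{definition}
A non-zero $\bQ$-ideal sheaf $\fa$ on $A$ is an \textit{exact boundary} if it satisfies all the equalities of minimal log discrepancies in Theorem \ref{thm:main}(\ref{itm:exact}). When $X$ is klt, it is a \textit{sharp boundary} at $x$ if $(A,\fa\fm^\tau)$ is lc at $x$ and $X$ is an lc centre of $(A,\fa)$.
\end{definition}

If $X$ is l.c.i., then $\cI_X^c$ is exact by \cite{EM04}; see also \cite[Theorem 8.1]{EM09}. The next proposition gives the implication from (\ref{itm:exact}) to (\ref{itm:sharp}).

\begin{proposition}\label{prp:sharp}
Suppose that $X$ is klt and $\fa$ is exact. Then $\fm$ has lc threshold $\tau$ on $(A,\fa)$, and $\fa$ is sharp at $x$. If moreover $\cI_X^c \subset \fa$, then $\mult_X\fa=c$.
\end{proposition}

\begin{proof}
A pair is lc near $Z$ if and only if its minimal log discrepancy over $Z$ is non-negative. Thus $(A,\fa)$ is lc near $X$ and the two thresholds agree. Since $\mld_Z(A,\fa)=\mld_Z(X)>0$, no lc centre is properly contained in $X$.

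Assume that $X$ is not an lc centre either. Then $(A,\fa\cI_X^\epsilon)$ is lc near $X$ for some $\epsilon>0$, and so is $(A,\fa\fb)$ for $\fb=(\cI_X+\fm^l)^\epsilon$ with any $l$. But $(X,\fb\cO_X)$ is not lc at $x$ when $l\epsilon>\tau$, a contradiction.

Finally, at the generic point of $X$ the pair $(A,\cI_X^c)$ is lc, and its only lc place is the divisor obtained by the blow-up of $X$. If $\cI_X^c \subset \fa$, then this divisor must be an lc place of $(A,\fa)$.
\end{proof}

Neither theorem survives without an assumption on the singularities of $X$. The first example is an lc singularity for which Theorem \ref{thm:main} fails, and the second is a klt one for which Theorem \ref{thm:cover} fails.

\begin{example}\label{exl:quintic}
Let $x \in X \subset A=\bA^5$ be the cone over an elliptic normal quintic $\Gamma \subset \bP^4$. It has codimension three and its ideal needs five generators. The secant variety of $\Gamma$ is a quintic $(F=0)$. It is smooth outside $\Gamma$, and its transversal tangent cone at each point of $\Gamma$ is a cone over a smooth plane cubic \cite{Hu86}. Hence the blow-up of $\Gamma$ is a log resolution of $(\bP^4,(F=0))$ and shows that this pair is lc. It follows that $(A,\dv F)$ is lc.

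Set $\fa=\cI_X^3+(F)$. It lies between $\cI_X^3$ and $\cI_X$ and equals $\cI_X^3$ outside $x$, so it is exact there. Both $\mld_x(A,\fa\fb)$ and $\mld_x(X,\fb\cO_X)$ are $0$ if $\fb$ is trivial at $x$, and $-\infty$ otherwise. Thus $\fa$ is exact.
\end{example}

\begin{example}\label{exl:cubic}
Let $A=\bA^4$ be the space of binary cubic forms and $x \in X=\frac{1}{3}(1,1)$ the cone of cubes, which is not Gorenstein and has $\tau=2/3$. The discriminant $F$ is a quartic. The surface $(F=0) \subset \bP^3$ has transversal cusps along the twisted cubic and is smooth elsewhere. Hence $X$ is an lc centre of $(A,\fa)$ for $\fa=(F)^{5/6}$, and $\fm$ has threshold $4-4\cdot\frac{5}{6}=\frac{2}{3}$ on this pair. Thus $\fa$ is sharp.
\end{example}

\section{Volume forms and invariant theory}\label{sec:forms}
By a \textit{volume form} of a function field $L$ we mean a formal root $\eta=\theta^{1/l}$ of a non-zero rational $l$-canonical form $\theta$. By a \textit{valuation} we mean $w=q\ord_P$ for a prime divisor $P$ on a smooth model and $q \in \bQ_{\ge0}$. This class is stable under restriction to subfields. We set
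\begin{align*}
a_w(\eta):=q(1+\ord_P(\theta)/l),
\end{align*}
and write $a_P(\eta)$ when $q=1$. Then $a_w(h\eta)=a_w(\eta)+w(h)$. If $\dv\eta=-\Delta$ on a normal model $M$, then $a_w(\eta)$ is the log discrepancy $a_w(M,\Delta)$ whenever $w$ has a centre on $M$. By the ramification formula, $a_w(\eta)=a_{w|_L}(\eta)$ for a valuation $w$ of a finite extension of $L$. Since reduced simple normal crossing pairs are lc, a valuation $w$ of $L(s)$ satisfies
\begin{align}\label{eqn:product}
a_w(\eta \wedge ds/s) \ge a_{w|_L}(\eta).
\end{align}

When $a_P(\eta)=0$, the residue $\eta_P$ is a volume form of $\bC(P)$. We recall two facts on adjunction \cite[Section 4.1]{Ko13}, for $\dv\eta=-\Delta$ on $M$. If $(M,\Delta,\fb)$ is lc and $\mult_P\fb=0$, then $a_w(\eta_P) \ge w(\fb)$ for every valuation $w$ of $\bC(P)$ with a centre on $M$. If $P$ is a divisor on $M$ and $\Delta$ is effective, then the different $-\dv\eta_P$ on the normalisation of $P$ is effective.

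We need the canonical bundle formula of Kawamata \cite{Km98} and Ambro \cite{A04} in the version \cite[Theorem 3.6]{FG14}. The divisor $-\Phi$ below is its moduli part.

\begin{theorem}\label{thm:cbf}
Let $K \subset L$ be function fields with $K$ algebraically closed in $L$, and $\omega$, $\eta$ volume forms of $K$, $L$. Suppose that $-\dv\eta$ is effective and lc on some normal projective model of $L$ over $K$. For a divisor $P$ of $K$ set
\begin{align*}
\gamma(P):=\inf\{a_w(\eta) \mid w|_K=\ord_P\}.
\end{align*}
On a sufficiently high smooth projective model of $K$, the sum $\Phi=\sum_P(a_P(\omega)-\gamma(P))P$ is a $\bQ$-divisor with $-\Phi$ nef, and the same sum on any higher model is the pull-back of $\Phi$.
\end{theorem}

Now let $G=\SL_c$ act on the space $W$ of homogeneous polynomials of degree $m \ge 1$ in $y_1,\ldots,y_c$. To a non-zero $f \in W$ we attach
\begin{align*}
\eta_f:=f^{-c/m}dy_1 \wedge \cdots \wedge dy_c.
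\end{align*}
We call $f$ \textit{lc} if $a_w(\eta_f) \ge 0$ for all valuations $w$ of $\bC(y_1,\ldots,y_c)$. This means that $(\bP^c,\frac{c}{m}(f=0)+H_\infty)$ is lc, where $H_\infty$ is the hyperplane at infinity. The \textit{Gauss extension} of a valuation of a coefficient field takes on a polynomial in $y_1,\ldots,y_c$ the minimum of the values of its coefficients.

\begin{lemma}\label{lem:special}
Let $S$ be a smooth variety with a generator $\omega_S$ of its canonical sheaf, and $D=(z=0)$ a smooth prime divisor on $S$. Let $f \colon S \to W$ be a morphism not identically zero on $D$. If $a_w(z^{-1}\omega_S \wedge \eta_f) \ge 0$ for all $w$ extending $\ord_D$, then $f(s)$ is lc for general $s \in D$.
\end{lemma}

\begin{proof}
On $S \times \bP^c$ the form has divisor $-D \times \bP^c-\frac{c}{m}(f=0)-S \times H_\infty$. By assumption the corresponding pair is lc along the generic fibre of $D \times \bP^c \to D$. Restrict it to $D \times \bP^c$ by adjunction, and then to a general fibre.
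\end{proof}

The semistability in the next proposition is due to Hacking \cite{H04} and Kim and Lee \cite{KL04}. The rest belongs to the theory of boundary polarised Calabi--Yau pairs \cite{ABB23}. We include a direct proof.

\begin{proposition}\label{prp:git}
Let $f \in W$ be lc. Then $f$ is semistable, the closed orbit in the closure of $Gf$ consists of lc forms, and the stabiliser of $f$ has a torus as its identity component.
\end{proposition}

\begin{proof}
The form $\zeta=dz/z \wedge \eta_f$ has non-negative log discrepancies by (\ref{eqn:product}). For $g \in G(\bC[z^{\pm1}])$ write $gf=z^ef'$ with $f' \in W \otimes \bC[z]$ and $f'(0) \neq 0$. The automorphism of $\bC(z,y_1,\ldots,y_c)$ given by $g$ carries $\zeta$ to $z^{-ec/m}dz/z \wedge \eta_{f'}$. Evaluating at the Gauss extension $w_0$ of $\ord_z$, we get $e \le 0$. If $e=0$, then $f'(0)$ is lc by Lemma \ref{lem:special}. The closed orbit is reached from $f$ by a one-parameter subgroup \cite[Theorem 4.2]{B71}, so the first two assertions follow.

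Suppose that the stabiliser contains a subgroup $u \colon \bG_a \hookrightarrow G$. The automorphisms $u(s/z)$ for $s \in \bC$ preserve $\zeta$. They move $w_0$ to mutually distinct valuations, because $u(s/z)$ has a pole at $z=0$ for $s \neq 0$. Hence $\zeta$ has uncountably many lc places. This is impossible, as they are all monomial on a fixed log resolution. A connected linear algebraic group containing no $\bG_a$ is a torus.
\end{proof}

We will also use two classical results. The first is \textit{semistable reduction} \cite[Theorem 4.1]{Se72}, \cite[Lemma 5.3]{M77}. Given a semistable $f \in W \otimes K$ and a divisorial valuation of $K$, there exist a finite extension $K'$, an extension of the valuation, $g \in G(K')$ and $\mu \in K'^\times$ such that $\mu^{-1}gf$ is integral and has semistable reduction. The second is \textit{Luna's slice theorem} \cite{Lu73}. If $f_0 \in W$ has a closed orbit and stabiliser $H$, then the image of $f_0$ has an \'etale neighbourhood $B \to W \git G$ such that $W \times_{W \git G}B$ admits a $G$-equivariant morphism to $G/H$.

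\section{Degeneration along a log canonical place}\label{sec:degeneration}
From now on $X$ is terminal and $\fa$ is sharp at $x$. These assumptions are preserved on \'etale neighbourhoods of $x \in A$, and such neighbourhoods induce a cofinal system of those of $x \in X$ \cite[18.1.1]{G67}. We shrink $A$ to be affine, and fix a generator $\omega_A$ of its canonical sheaf and a volume form $\omega_X$ with trivial divisor on $X$.

Write $\fa=\fa_0^{1/r}$ with an ideal $\fa_0$ and $r \ge 2$. Take a general $F \in \fa_0$ and set $\Delta=\frac{1}{r}\dv F$ and $\eta_A=F^{-1/r}\omega_A$. By Bertini's theorem on a log resolution we may assume that $(A,\Delta,\fm^\tau)$ is lc. Every lc place of $(A,\fa)$ is one of $(A,\Delta)$.

We choose an lc place $E$ of $(A,\Delta)$ with centre $X$ which, near the generic point of $X$, is the only lc place of some lc pair $(A,\Delta')$ with $\Delta'$ effective. It exists by tie-breaking \cite[8.7.1]{Ko07}. When $\mult_X\fa=c$, we take the divisor obtained by the blow-up of $X$.

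By \cite[Corollary 1.4.3]{BCHM10} applied to $(A,(1-\epsilon)\Delta)$, there exists a projective birational morphism $Y \to A$ on which $E$ appears with $-E$ relatively ample. Hence for $I_n=\{h \in \cO(A) \mid \ord_Eh \ge n\}$ the normal ring
\begin{align*}
\cR:=\bigoplus_{n \in \bZ}I_nt^{-n}
\end{align*}
is finitely generated. Here $I_1$ is the ideal of $X$, and the $I_n$ define the $I_1$-adic topology. Set $\cA=\Spec\cR$. The prime divisor $C=(t=0)=\Spec\bigoplus_nI_n/I_{n+1}$ has a projection $p \colon C \to X$ with a zero section, and $\cA \setminus C=A \times \bG_m$.

Let $a=a_E(A)=\ord_E\Delta$. The valuation $\ord_C$ is monomial with weights $(1,1)$ on $E$ and $t$. Thus $t^{-a}\omega_A \wedge dt$ has trivial divisor on $\cA$, and
\begin{align*}
\dv(\eta_A \wedge dt/t)=-C-\Delta_\cA
\end{align*}
for the closure $\Delta_\cA$ of $\Delta \times \bG_m$. The pair $(\cA,C+\Delta_\cA)$ is lc by (\ref{eqn:product}). Since $\cA \setminus C$ is smooth, $\cA$ is klt. Therefore $\cA$ and $C$ are Gorenstein. The dualising sheaf of $C$ is generated by the residue $\omega_C$ of $t^{-a-1}\omega_A \wedge dt$. Up to constants, the residue of $\eta_A \wedge dt/t$ along $C$ is
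\begin{align}\label{eqn:residue}
\eta_C=\bar{F}^{-1/r}\omega_C=\eta_E \wedge ds/s.
\end{align}
Here $\bar{F} \in \cO(C)$ is the leading form of $F$, $\eta_E$ is the residue of $\eta_A$, and $s$ is a local equation of $E$ divided by $t$.

\begin{lemma}\label{lem:generic}
Over the generic point of $X$, the variety $C$ is normal and klt. The field $\bC(X)$ is algebraically closed in $\bC(C)$.
\end{lemma}

\begin{proof}
Over this point $(\cA,C+\Delta'_\cA)$ is lc, and its lc places are the monomial valuations with weights $(i,j)$ on $E$ and $t$ for $i \ge j$. Such a valuation takes value $(i-j)a$ on $\Delta'_\cA$. Hence $(\cA,C)$ is plt there, which gives the first assertion. A non-zero element of $\bC(C)$ algebraic over $\bC(X)$ is a unit of the normal graded domain $\cO(C) \otimes_{\cO(X)} \bC(X)$, so it has degree zero.
\end{proof}

The sharpness now propagates from one divisor to all.

\begin{proposition}\label{prp:comparison}
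After shrinking $A$ about $x$, every valuation $w$ of $\bC(C)$ whose restriction $v$ to $\bC(X)$ has a centre on $X$ satisfies $a_w(\eta_C) \ge a_v(X)$.
\end{proposition}

\begin{proof}
By adjunction on $Y$ and Lemma \ref{lem:generic}, Theorem \ref{thm:cbf} applies to $\bC(X) \subset \bC(E)$ with the forms $\omega_X$ and $\eta_E$. Let $P_0$ be a divisor over $X$ with $a_{P_0}(X)=\tau\mult_{P_0}\fm$. Its centre is $x$. Take a model as in Theorem \ref{thm:cbf} which dominates a compactification of $X$ and on which $P_0$ appears, and let $X' \to X$ be its part over $X$.

A prime divisor $P$ on $X$ is dominated by a prime divisor on the normalisation of $E$, where the different is effective. Thus $\gamma(P) \le 1=a_P(X)$, and the push-forward of $\Phi$ to $X$ is effective. By the negativity lemma \cite[Lemma 3.39]{KM98}, $\Phi$ is effective on $X'$, and its support either contains the fibre over $x$ or is disjoint from it. Since $(A,\Delta,\fm^\tau)$ is lc, adjunction gives
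\begin{align*}
\gamma(P_0) \ge \tau\mult_{P_0}\fm=a_{P_0}(X).
\end{align*}
So $P_0$ is not a component of $\Phi$, and $\Phi=0$ on $X'$ after shrinking.

It follows that $\gamma(P)=a_P(X)$ for all $P$ over $X$. This is the required inequality for valuations of $\bC(E)$ with $v$ non-trivial, and for trivial $v$ it holds by adjunction. We pass to $\bC(C)$ by (\ref{eqn:product}) and (\ref{eqn:residue}).
\end{proof}

\begin{proposition}\label{prp:cone}
The variety $C$ is normal and klt. In $C$, the subset $p^{-1}(\Sing X)$ has codimension at least two, and $\Sing C \cap p^{-1}(\Sing X)$ has codimension at least three.
\end{proposition}

\begin{proof}
Let $P$ be a divisor over $C$ and $v$ the restriction of $\ord_P$ to $\bC(X)$. By (\ref{eqn:residue}) and Proposition \ref{prp:comparison} we have $a_P(\omega_C) \ge a_v(X)$. With Lemma \ref{lem:generic} this shows that $a_P(\omega_C)>0$ always. On the normalisation of $C$ the divisor $-\dv\omega_C$ is the conductor, an effective integral divisor, so it vanishes. As $C$ is Cohen--Macaulay, it is normal, and then it is klt.

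If the centre of $P$ lies over $\Sing X$, then $v$ is a positive integral multiple of the order along a divisor exceptional over $X$. Hence $a_P(C)>1$ because $X$ is terminal. Thus no point of codimension one lies over $\Sing X$, and $C$ is smooth at any point of codimension two which does.
\end{proof}

Next we transfer sheaves from $C$ to $\cA$. A hat denotes the base change to the completion $\widehat{\cO}$ of $\cO_{A,x}$. This base change is regular, so it preserves normality, lower bounds on codimension and the vanishing of cohomology. In particular $\widehat{\cR}/(t)$ is normal, and it is a domain since it is non-negatively graded over a local ring. As $t$ is prime and $\widehat{\cR}[t^{-1}]=\widehat{\cO}[t^{\pm1}]$, the ring $\widehat{\cR}$ is factorial by Nagata's criterion.

For a $\bG_m$-stable open subset $V$ of $C$, let $V_n$ be the open subscheme of $\Spec\widehat{\cR}/(t^n)$ supported on $\widehat{V}$.

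\begin{lemma}\label{lem:algebraise}
Let $\cF_n$ be $\bG_m$-equivariant vector bundles on $V_n$ with $\cF_{n+1}|_{V_n}=\cF_n$. Suppose that $H^0(\cF_1)$ is finite over $\widehat{\cR}$ and $H^1(\cF_1)=0$. Then
\begin{align*}
M:=\bigoplus_{e \in \bZ}\varprojlim_nH^0(\cF_n)_e
\end{align*}
is a finite $\widehat{\cR}$-module which induces $\cF_n$ on $V_n$ and is free at each point of $\widehat{V}$.
\end{lemma}

\begin{proof}
Multiplication by $t^n$ gives exact sequences $0 \to \cF_j \to \cF_{n+j} \to \cF_n \to 0$ up to a shift of degrees. By induction $H^1(\cF_j)=0$ for all $j$, so they remain exact on global sections. The transition maps are surjective, and the limit in $j$ gives $M/t^nM=H^0(\cF_n)$.

Lift homogeneous generators of $M/tM$ to $M$, and express a homogeneous element of $M$ by them successively modulo $t,t^2,\ldots$. The coefficients converge in the graded pieces of $\widehat{\cR}$, because $\widehat{\cO}$ is complete for the filtration by the $I_n$. Hence the lifts generate $M$. It induces $\cF_n$ since $V_n$ is quasi-affine, and the last assertion is the local criterion of flatness.
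\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:cover}}]
We only use the sharpness of $\fa$. Let $X_1 \to X$ be the cover, which is \'etale over $U$ by purity. Pull it back to $p^{-1}(U)$, and let $C_1 \to C$ be the normalisation of $C$ in this pull-back. It is $\bG_m$-equivariant. By Proposition \ref{prp:cone} and purity it is \'etale over
\begin{align*}
V:=C \setminus (\Sing C \cap p^{-1}(\Sing X)),
\end{align*}
whose complement has codimension at least three. Hence $C_1$ is klt and so Cohen--Macaulay. It follows that $H^0(V,\cO_{C_1})=\cO(C_1)$ and $H^1(V,\cO_{C_1})=0$.

The \'etale cover of $V_1$ lifts uniquely, and therefore equivariantly, to every $V_n$. Lemma \ref{lem:algebraise} provides a finite graded $\widehat{\cR}$-algebra $M$ which is \'etale over each point of $\widehat{V}$. The locus in $\widehat{\cA}$ over which $M$ is not \'etale is closed and $\bG_m$-stable. It contains no divisor. Indeed, a $\bG_m$-stable prime divisor other than $\widehat{C}$ is defined by a homogeneous non-unit. This element vanishes at the point $x$ of the zero section, so the divisor meets $\widehat{C}$ in codimension one and thus meets $\widehat{V}$.

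Now $M[t^{-1}]=M'[t^{\pm1}]$ for a finite $\widehat{\cO}$-algebra $M'$, which is \'etale in codimension one. Since $\widehat{\cO}$ is regular and strictly henselian, purity shows that $M'$ splits completely at the generic point. As $\widehat{\cA}$ is normal, $M$ splits completely wherever it is \'etale, in particular over the zero section $\widehat{U} \subset \widehat{V}$. Thus the normal scheme $\widehat{X}_1$ is a disjoint union of copies of $\widehat{X}$, and $X_1 \to X$ is \'etale over $x$. Applied to the index-one cover, this shows that $K_X$ is Cartier at $x$.
\end{proof}

\section{Triviality of the normal bundle}\label{sec:normal}
It remains to derive (\ref{itm:lci}) from (\ref{itm:sharp}) in Theorem \ref{thm:main}. We keep the notation of Section \ref{sec:degeneration} and assume that $\mult_X\fa=c$. Then $I_n$ is the $n$-th symbolic power of $I_1$, and $p^{-1}(U)$ is the normal bundle $N$ of $U$ in $A$. By Proposition \ref{prp:cone},
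\begin{align}\label{eqn:graded}
\bigoplus_{n \ge 0}I_n/I_{n+1}=\cO(C)=\cO(N).
\end{align}

By Theorem \ref{thm:cover} we may take $\omega_X$ to be a generator of the canonical sheaf. The ratio of $\omega_A$ and $\omega_X$ trivialises $\det N$, so $N$ is associated with a $G$-torsor $\cP \to U$. The leading form $\bar{F}$ has degree $m=rc$ and defines an equivariant morphism $\cP \to W$. The induced morphism from $U$ to the affine variety $W \git G$ extends to
\begin{align*}
q \colon X \to W \git G
\end{align*}
by normality. A section of $\cP$ over $K=\bC(X)$ makes $\bar{F}$ an element of $W \otimes K$, and (\ref{eqn:residue}) reads $\eta_C=\omega_X \wedge \eta_{\bar{F}}$.

\begin{lemma}\label{lem:limit}
Some lc form in $W$ lies over $q(x)$.
\end{lemma}

\begin{proof}
Proposition \ref{prp:comparison} for valuations trivial on $K$ shows that $\bar{F}$ is lc at a general point of $U$. Hence it is semistable by Proposition \ref{prp:git}. Apply semistable reduction to a divisorial valuation of $K$ with centre $x$. We obtain a smooth variety $S$ generically finite over $X$, a smooth prime divisor $D=(z=0)$ mapped to $x$, and an equality $g\bar{F}=\mu f$ over $\bC(S)$, in which $f \colon S \to W$ is semistable along $D$.

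Choose a homogeneous invariant $J$ of positive degree with $\ord_DJ(f)=0$. Since $J(\bar{F})=\mu^{\deg J}J(f)$ is regular on $X$, we have $\ord_D\mu \ge 0$. Write $\omega_X=hz^{-1}\omega_S$ with a local generator $\omega_S$. Then $\ord_Dh=a_v(X)$ for the restriction $v$ of $\ord_D$ to $K$. After the change of coordinates by $g$,
\begin{align*}
\eta_C=h\mu^{-c/m}\cdot z^{-1}\omega_S \wedge \eta_f.
\end{align*}
Therefore Proposition \ref{prp:comparison} gives, for every $w$ extending $\ord_D$,
\begin{align*}
a_w(z^{-1}\omega_S \wedge \eta_f)=a_w(\eta_C)-a_v(X)+\frac{c}{m}\ord_D\mu \ge \frac{c}{m}\ord_D\mu \ge 0.
\end{align*}
The left-hand side vanishes for the Gauss extension. Thus $\ord_D\mu=0$, and we may absorb $\mu$ into $f$. By Lemma \ref{lem:special} the form $f(s)$ is lc for general $s \in D$. It lies over $q(x)$ because $f$ and $\bar{F}$ have the same invariants.
\end{proof}

Let $T$ be the diagonal torus of $G$.

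\begin{lemma}\label{lem:torus}
On an \'etale neighbourhood of $x$, the torsor $\cP$ is induced from a $T$-torsor $\tilde{U} \to U$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:limit} and Proposition \ref{prp:git}, the closed orbit over $q(x)$ is that of an lc form, and the identity component $H^\circ$ of its stabiliser $H$ is a torus. We may assume that $H^\circ \subset T$. Pull back by $q$ the \'etale neighbourhood in Luna's theorem. Then we obtain an equivariant morphism $\cP \to G/H$, that is, a reduction of $\cP$ to $H$. The associated $H/H^\circ$-torsor is a finite \'etale cover of $U$. By Theorem \ref{thm:cover} it is trivial on a further \'etale neighbourhood, so $\cP$ reduces to $H^\circ$.
\end{proof}

We replace $A$ accordingly. For a character $\chi$ of $T$, let $L_\chi$ be the line bundle on $U$ of functions of weight $\chi$ on $\tilde{U}$. The bundle $N$ is a direct sum of such line bundles.

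The normal ring $\cO(\tilde{U})=\bigoplus_\chi H^0(U,L_\chi)$ is finitely generated by \cite[Corollaries 1.1.9 and 1.3.2]{BCHM10}, applied to a small $\bQ$-factorialisation of $X$. Let $\tilde{X}$ be its spectrum. Then $\tilde{X} \git T=X$, and $\tilde{U}$ is the inverse image of $U$. The complement of $\tilde{U}$ has codimension at least two since $\cO(\tilde{U})=\cO(\tilde{X})$. By (\ref{eqn:graded}) the variety $C$ is the quotient
\begin{align*}
\pi \colon Q:=\tilde{X} \times \bA^c \to Q \git T=C,
\end{align*}
and $\dim C=\dim Q-\dim T$. Let $Z \subset C$ be the image of the closed set of points with infinite stabiliser. It is closed, $\bG_m$-stable and disjoint from $N$. Set $V=C \setminus Z$.

The next lemma supplies the bounds which the Lefschetz argument for line bundles requires. The triviality of $\det N$ contributes one to each of them.

\begin{lemma}\label{lem:depth}
The subset $Z$ has codimension at least four in $C$, and $Q$ has depth at least three along $\pi^{-1}(Z)$.
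\end{lemma}

\begin{proof}
Let $\lambda$ be a non-trivial one-parameter subgroup of $T$, and $\tilde{X}^\pm$ the closed sets of points which have a limit under $\lambda^{\pm1}$. A point and its limit have the same image in $X$, and $T$ acts freely on $\tilde{U}$. Hence $\tilde{X}^\pm \subset \tilde{X} \setminus \tilde{U}$.

We claim that the fixed locus of $\lambda$ has codimension at least three in $\tilde{X}$. Otherwise one of its components is a component of both $\tilde{X}^+$ and $\tilde{X}^-$. Take a general point $o$ of it. The fibre of $\tilde{X} \to \tilde{X} \git \lambda$ through $o$ lies in $\tilde{X}^+ \cup \tilde{X}^-$, so near $o$ it consists of fixed points. A fibre contains only one closed orbit, whence $o$ is isolated in this fibre. This is impossible because the generic fibre has dimension one.

Only finitely many subtori $T'$ occur as identity components of stabilisers on $Q$. Let $k=\dim T'>0$. The weights of $T'$ on $\bA^c$ span a space of dimension $k$ and have sum zero, so at least $k+1$ of them are non-zero. With the claim, the fixed locus of $T'$ has codimension at least $k+4$ in $Q$. The points whose stabiliser has identity component $T'$ have orbits of dimension $\dim T-k$. Their image in $C$ therefore has dimension at most
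\begin{align*}
\dim Q-(k+4)-(\dim T-k)=\dim C-4.
\end{align*}

A point of $\pi^{-1}(Z)$ has an infinite stabiliser or a non-closed orbit. In either case it has a limit under some non-trivial $\lambda$. As $\lambda$ has a negative weight on $\bA^c$, we obtain
\begin{align*}
\pi^{-1}(Z) \subset (\tilde{X} \setminus \tilde{U}) \times (y_1 \cdots y_c=0).
\end{align*}
The normal variety $\tilde{X}$ has depth at least two along $\tilde{X} \setminus \tilde{U}$, and $y_1 \cdots y_c$ extends any regular sequence in $\cO(\tilde{X})$ to one in $\cO(Q)$.
\end{proof}

\begin{proposition}\label{prp:trivial}
Every $L_\chi$ is trivial after shrinking $X$ about $x$.
\end{proposition}

\begin{proof}
First suppose that $\chi$ is so divisible that it is trivial on all the finite stabilisers on $Q$. Then the part $\cL$ of weight $\chi$ of the sheaf $\pi_*\cO_Q$ is coherent and $\bG_m$-equivariant. It is invertible on $V$, and it restricts to $L_\chi$ on the zero section $U$. By Lemma \ref{lem:depth} and the Cohen--Macaulay property of $C$,
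\begin{align*}
H^0(V,\cL)=H^0(C,\cL), \qquad H^1(V,\cL)=0, \qquad H^2(V,\cO_V)=0.
\end{align*}

Cover $V_1$ by $\bG_m$-stable affine open subsets on which $\cL$ has a homogeneous generator. The obstruction to lifting a cocycle of homogeneous units from $V_n$ to $V_{n+1}$ lies in a graded piece of $H^2(V_1,\cO_{V_1})=0$. Thus $\cL$ lifts to a compatible system of equivariant line bundles on the $V_n$, and Lemma \ref{lem:algebraise} provides a finite $\widehat{\cR}$-module $M$ of rank one. Its reflexive hull is free since $\widehat{\cR}$ is factorial, and agrees with $M$ along $\widehat{V}$. Hence $L_\chi$ is trivial on $\widehat{U}$. By faithful flatness its reflexive extension to $X$ is invertible at $x$.

For an arbitrary $\chi$, some power of $L_\chi$ is therefore trivial near $x$. The corresponding cyclic cover of $X$ is \'etale over $x$ by Theorem \ref{thm:cover}. Its structure sheaf has the reflexive extension of $L_\chi$ as a direct summand, so this extension is free at $x$.
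\end{proof}

Now $N$ is trivial. By (\ref{eqn:graded}) the ring $\bigoplus_nI_n/I_{n+1}$ is the polynomial ring over $\cO(X)$ in the leading forms of some $f_1,\ldots,f_c \in I_1$. Hence $I_1=(f_1,\ldots,f_c)+I_n$ for every $n$. Since $I_n \subset I_1^2$ for large $n$, Nakayama's lemma shows that $f_1,\ldots,f_c$ generate $I_1$ at $x$. Being l.c.i.\ is \'etale local, so Theorem \ref{thm:main} is proved.

\begin{remark}\label{rmk:gap}
Suppose that $(A,\fa)$ is lc at $x$ for some $\fa$ with $\mult_X\fa=c$, not necessarily sharp. The construction of $Y$ still shows that the symbolic powers form a finitely generated algebra. Choose $n$ with $I_{nj}=I_n^j$ for all $j \ge 0$. Then $I_n^{c/n}$ contains every $\bQ$-ideal sheaf of multiplicity $c$ along $X$, and thus gives the greatest lc threshold of $\fm$ among them. If $X$ is terminal and not l.c.i.\ at $x$, we have shown that this boundary is not sharp. So there exists $\epsilon>0$ such that the threshold is at most $\tau-\epsilon$ for all lc boundaries of multiplicity $c$ at once.
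\end{remark}

\end{document}
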